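# Exact simulation of multiscale Markov chain models in polylogarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averaged models and diffusion approximations for reaction networks give up accuracy to gain speed, since a system of $N$ molecules undergoes about $N$ reactions per unit time. We show that the exact law of the chain can be sampled with a number of bit operations per unit time that is polynomial in $\log N$. This holds for every fixed closed mass-action network in the classical scaling, from every initial state, and for open networks on bounded time intervals under a growth condition. It also holds in the presence of fast low-copy species, on any number of time scales, provided that they return quickly to a reference state. The general exact methods previously known to us need time at least of order $N^{1/2}$. The proof cuts the reaction history into small clusters and samples the numbers of clusters of all types at once.

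## 1. Introduction

A stochastic reaction network with about $N$ molecules is usually simulated in one of two ways. The model is a Markov chain

$$X(t)=X(0)+\sum_k\zeta_k\,\Pi_k\Big(\int_0^t\lambda_k(X(s))\,ds\Big),$$

where the $\Pi_k$ are independent unit Poisson processes and the intensities $\lambda_k$ are of order $N$. The first way generates the jumps one at a time; see Gillespie (1977) and Anderson (2007). It is exact and takes about $Nt$ steps, or many more if some reactions are fast.

The second way replaces $X$ by a simpler process. Examples are the Langevin equation [Kurtz (1978)], tau-leaping [Gillespie (2001)] and, for multiscale models, the reductions of Cao, Gillespie and Petzold (2005), Kang and Kurtz (2013), Kang, Kurtz and Popovic (2014) and Enger and Pfaffelhuber (2021). These are fast, but they change the law, and the change need not be small. Kang, Kurtz and Popovic give an example in which their diffusion approximation has the wrong limiting extinction probability.

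We show that, for a large class of models, the exact law is available at the cost

$$(1+t)\,\ell^{\,C}.\tag{1.1}$$

Here $\ell$ is the number of bits needed to write down $N$, $t$, the rate constants and the initial state, and $C$ depends only on the network. For fixed rate constants and fixed $t$, the cost is polynomial in $\log N$. It is counted in expected bit operations, and the output has exactly the law of the state at time $t$. The class contains all closed networks in the classical scaling, whatever their individual copy numbers. It also contains the two enzyme models of Kang, Kurtz and Popovic (2014), which have two and three time scales. The general statement is Theorem 4.2.

The closest earlier results group reactions into batches in which no molecule is used twice. Such batches have length about $N^{1/2}$. In this way Berenbrink et al. (2020) simulate population protocols exactly at a cost of about $N^{1/2}$ per unit time. Petrack and Doty (2025) extend the method to general networks in continuous time, at a cost of order $N^{3/5}$ on a bounded interval and $N^{1/2}$ per unit time on long ones. Mjolsness et al. (2009) accelerate exact simulation by rejection. Soloveichik (2009) obtains a cost polynomial in $\log N$ for approximate prediction, when the behavior to be predicted is robust to perturbations of the rates. To our knowledge, no exact method of cost $N^{o(1)}$ was known for general nonlinear networks.

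To see why (1.1) is possible, suppose that every reaction turns two molecules into two molecules, and that each pair meets at rate $1/N$. Over a short fixed time, the meetings form a subcritical random graph. Its components have size $O(\log N)$ and evolve independently. Say that a component has type $\gamma=(a,b)$ if it starts with composition $a$ and ends with composition $b$. With $d$ species there are only $O((\log N)^{2d})$ types. If $h_\gamma$ components have type $\gamma$, then

$$\sum_\gamma h_\gamma a=\text{initial state},\qquad \sum_\gamma h_\gamma b=\text{final state}.$$

The $h_\gamma$ are distributed as independent Poisson variables conditioned on the first identity. That event has small probability, but the isolated molecules can absorb the constraint. We draw the counts of the larger components, solve for the numbers of isolated molecules, and accept with probability proportional to their Poisson weights.

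Three difficulties remain. Reactions may create molecules, so the set of vertices is not fixed. A fast species takes part in order $N$ reactions and joins everything into one component. Finally, large components and rounding errors cannot be ignored by an exact method. We meet the first by reserving cells for the products, the second by treating a whole excursion of the fast species as one operation, and the third by an expensive correction that is rarely called.

Several ingredients are borrowed. Interaction graphs are standard in the propagation of chaos [Graham and Méléard (1997)]. The conditioned Poisson representation is that of Arratia and Tavaré (1994) and of Boltzmann sampling [Duchon et al. (2004)]. Solving for one part and then rejecting is the method of Arratia and DeSalvo (2016). Padding a network so that the selection of reactants does not depend on the state is an idea of Petrack and Doty (2025). Rare expensive corrections appear in Devroye (1986) and Göbel et al. (2024).

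The exponent $C$ grows with the number of species, and we do not claim that the algorithm is practical as it stands. Nor do we cover every multiscale scaling. Abundant species with fast turnover are excluded, as is the viral model of Kang, Kurtz and Popovic (2014). Section 5.4 shows that some restriction of this kind is necessary unless $\mathrm{PSPACE}=\mathrm{BPP}$.

*Outline*: Section 2 proves a sampling theorem for a large number of local operations under Conditions 2.1–2.3. Section 3 turns a sampler that rarely fails into an exact one. Section 4 applies both results to multiscale reaction networks, and Section 5 gives examples. Two elementary computational facts are proved in the Appendix.

## 2. A sampling theorem for local operations on a population

Algorithms have access to fair random bits, and their *cost* is the expected number of bit operations. For vectors of nonnegative integers we write $|a|=\sum_i a_i$, $a!=\prod_i a_i!$ and $(x)_a=\prod_i x_i(x_i-1)\cdots(x_i-a_i+1)$. The constant $C$ may increase from line to line. In this section it depends only on the number of species and on the constant in Condition 2.2.

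A *partial sampler* for a law $p$ returns either a value or a failure symbol $\partial$, and returns each value $z$ with a probability $q(z)\le p(z)$. We call $q$ its law and the probability of $\partial$ its *loss*.

Fix $D\ge1$. Let $x\in\mathbb Z_+^D$, let $m,R,G$ be positive integers, and let $\varepsilon\in(0,1)$ be rational. Consider an array of

$$M=|x|+Gm$$

cells, each of which is empty or holds one molecule of one of $D$ species. The cells are owned by *nodes*. There are $|x|$ molecule nodes. Each owns one cell, and initially $x_i$ of these cells hold species $i$. There are also $m$ numbered operation nodes, each owning $G$ cells that are initially empty.

Each operation node is *active* with probability $\varepsilon$, independently of the others. Each active node draws $R$ independent uniform *addresses* among the $M$ cells. The active nodes are then executed in order, using independent randomness. We want to sample the final composition $X'\in\mathbb Z_+^D$ of the array.

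The first condition limits what an operation can do.

**Condition 2.1 (Locality).** All operations follow the same randomized rule. An operation may empty cells that it addresses and may write into its own cells. It changes nothing else. Its action depends only on the contents of the addressed cells and on the coincidences among its addresses and its own cells.

The second says that small systems can be solved.

**Condition 2.2 (Lumping).** Execute one operation on an array of $s$ cells with composition $a$, in which its own cells are empty, with addresses uniform on these $s$ cells. Then the law $P_s(a,\cdot)$ of the new composition depends only on $s$ and $a$. For some parameter $\Theta\ge2$, its entries can be computed to within $2^{-j}$ at cost $(s+j+\Theta)^C$.

The third keeps the interactions subcritical.

**Condition 2.3 (Sparsity).** For integers $L\ge1$ and $n_0\ge L+\log_2m+2$, and with $H=n_0(R+1)$,

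$$M\ge H^2G,\qquad \varepsilon\le\varepsilon_0:=\frac1{1000(D+1)H^2}.$$

The numbers $H$, $G$, $\log_2 M$ and the bit length of $\varepsilon$ are at most $\Theta$.

Join each active node to the owners of the cells that it addresses, and call the connected components *clusters*. Nodes that are not active are *passive*. A molecule node has class $i\in\{1,\dots,D\}$ according to its initial species, and a passive operation node has class $0$.

Consider a set of $n$ active nodes and $a_i$ passive nodes of class $i$, $0\le i\le D$. It owns $s=G(n+a_0)+a_1+\dots+a_D$ cells and has initial composition $\bar a=(a_1,\dots,a_D)$. Let $F(a,n,b)$ be the probability that all addresses of these $n$ nodes fall in these $s$ cells and that, executed on their own, they leave composition $b$ there. Let $W(a,n,b)$ be the probability that, in addition, the set is connected. These numbers make sense whenever $s\le M$, whether or not the given array contains such a set. By Conditions 2.1 and 2.2 they depend only on $(a,n,b)$, and

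$$F(a,n,b)=(s/M)^{Rn}P_s^n(\bar a,b).\tag{2.1}$$

Splitting off the component of the first active node gives, for $n\ge1$,

$$F(a,n,b)=\sum_{a',\,n'\ge1,\,b'}\binom a{a'}\binom{n-1}{n'-1}W(a',n',b')\,F(a-a',n-n',b-b').\tag{2.2}$$

A cluster with $n\ge1$ active nodes has a *type* $\gamma=(a,n,b)$, with $|a|\le nR$. Out of the total supply $\hat x=(m,x_1,\dots,x_D)$ of nodes it uses

$$c(\gamma)=(a_0+n,a_1,\dots,a_D).$$

Every other cluster is a single passive node. Let $h_\gamma$ count the clusters of type $\gamma$, and let $h_i$ count the isolated passive nodes of class $i$. Then

$$(h_0,\dots,h_D)+\sum_\gamma h_\gamma c(\gamma)=\hat x,\qquad X'=(h_1,\dots,h_D)+\sum_\gamma h_\gamma b(\gamma).\tag{2.3}$$

Put $\theta=\varepsilon/(1-\varepsilon)$ and $w_\gamma=\theta^nW(\gamma)/(a!\,n!)$.

**Lemma 2.4.** *For counts $h$ satisfying the first identity in (2.3),*

$$P(h)=\hat x!\,(1-\varepsilon)^m\prod_{i=0}^D\frac1{h_i!}\prod_\gamma\frac{w_\gamma^{h_\gamma}}{h_\gamma!}.\tag{2.4}$$

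*Proof.* Partition the nodes into isolated passive nodes and groups of the prescribed types, specifying the active nodes in each group. This can be done in

$$\frac{\hat x!}{\prod_ih_i!\,\prod_\gamma h_\gamma!\,(a!\,n!)^{h_\gamma}}$$

ways. A given choice of active nodes has probability $(1-\varepsilon)^m\theta^{\sum nh_\gamma}$. The groups are the clusters exactly when each is connected and addresses only its own cells. In that case operations in different groups do not affect one another. Their addresses and randomness are independent, so the groups contribute the factor $\prod_\gamma W(\gamma)^{h_\gamma}$. ∎

Call a type *small* if $n<n_0$. Small types satisfy $|c(\gamma)|\le H$ and $|b|\le HG$.

**Lemma 2.5.** *(a) The probability that some cluster has at least $n_0$ active nodes is at most $2^{-L-1}$.*

*(b) For $0\le u\le\hat x$ and $0\le i\le D$,*

$$\sum_{\gamma\ \mathrm{small}}c_i(\gamma)\,|c(\gamma)|\,w_\gamma u^{c(\gamma)}\le\frac{u_i}{64(D+1)}.\tag{2.5}$$

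*Proof.* Fix $n\le n_0$ active nodes and list their $nR$ addresses. Call an address *old* if its owner is one of these $n$ nodes or the owner of an earlier address, and *new* otherwise. Given the earlier addresses, at most $HG$ cells make an address old. Each new address adds one vertex and one edge to the graph spanned by the $n$ nodes and their addresses. Hence this graph can be connected only if at least $n-1$ addresses are old. Put $\omega=H^2G/M$. Then $\omega\le1$ and $m\omega\le H^2$.

(a) A cluster with at least $n_0$ active nodes contains $n_0$ active nodes whose spanned graph is connected. Indeed, starting from one active node, we can repeatedly add another that lies in the current graph or addresses one of its nodes. The probability in question is therefore at most

$$(\varepsilon m)^{n_0}\binom{n_0R}{n_0-1}\Big(\frac{HG}M\Big)^{n_0-1}\le\varepsilon m\,(\varepsilon m\omega)^{n_0-1}\le m\,2^{-(n_0-1)}\le2^{-L-1}.$$

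(b) In a connected set with $n\ge1$, every passive node is addressed. We may therefore compute $\sum_{a,b}W(a,n,b)u^a/a!$ by naming the passive nodes in order of first appearance, which cancels $a!$. The choices for a new address then have total weight

$$(Gu_0+u_1+\dots+u_D)/M\le1,$$

and those for an old address have total weight at most $HG/M$. Consequently

$$\sum_{a,b}W(a,n,b)\frac{u^a}{a!}\le\sum_{j\ge n-1}\binom{nR}j\Big(\frac{HG}M\Big)^j\le e\,\omega^{n-1}.$$

Multiply by $(\theta u_0)^n/n!$ and sum over $n$. Since $\theta u_0\omega\le\theta H^2\le1/2$,

$$\sum_{\gamma\ \mathrm{small}}w_\gamma u^{c(\gamma)}\le6\theta u_0.$$

Inserting the factor $c_0(\gamma)$ multiplies this bound by at most $H$. For $i\ge1$, inserting $c_i(\gamma)$ amounts to marking a new address of class $i$. There are at most $H$ positions for it, and its weight is $u_i/M$ in place of the bound $1$. Since $u_0\le M$, in both cases the sum is at most $6H\theta u_i$. Finally $|c(\gamma)|\le H$, and $6H^2\theta\le12H^2\varepsilon\le1/(64(D+1))$. ∎

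**Theorem 2.6.** *Under Conditions 2.1–2.3, the law of $X'$ has a partial sampler with loss $2^{-L}$ and cost at most $\Theta^C$. The law of this sampler is rational and can be listed exactly at cost $(M\Theta)^C$.*

*Proof.* **Truncation.** There are at most $\Theta^C$ small types. By Condition 2.2, (2.1) and (2.2), all their weights $W(\gamma)$ can be computed to within $2^{-j}$ at cost $(\Theta+j)^C$. Here we use that the recursion (2.2) has depth at most $H$ and that each level multiplies errors by at most $2^{H+2}(HG+1)^D$.

For small $\gamma$ choose dyadic numbers with $0\le\tilde W(\gamma)\le W(\gamma)\le\tilde W(\gamma)+2^{-j}$. Set $\tilde W=0$ for all other types. Define $\tilde w_\gamma$ and $\tilde P(h)$ as before, with $\tilde W$ in place of $W$.

Suppose that each cluster of type $\gamma$ is discarded independently with probability $1-\tilde W(\gamma)/W(\gamma)$. Then $\tilde P(h)$ is the probability that the counts equal $h$ and nothing is discarded. There are at most $(3M)^H$ ways to select at most $H$ nodes and declare which of them are active. So the expected number of discarded small clusters is at most

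$$(3M)^H(HG+1)^D2^{-j}.$$

Choose $j\le\Theta^C$ to make this at most $2^{-L-1}$. By Lemma 2.5(a), the measure $\tilde P\le P$ then has total mass at least $1-2^{-L}$.

The sampler returns $\partial$ with probability $2^{-L}$. Otherwise it draws $h$ from the normalization of $\tilde P$ and returns $X'$ as in (2.3). The resulting law of $h$ is at most $\tilde P$, so this is a partial sampler. It remains to draw $h$.

**Rejection.** Let $u=(u_0,\dots,u_D)$ be a rational vector with $u_i=0$ exactly when $\hat x_i=0$. Coordinates with $\hat x_i=0$ play no further role. Let $\pi_v(j)$ be the Poisson$(v)$ probability of $j$ divided by the largest Poisson$(v)$ probability, so that $\pi_v(j)=0$ for $j<0$. Repeat the following until acceptance.

1. For each small $\gamma$, draw $h_\gamma$ independently from the Poisson law with mean $\tilde w_\gamma u^{c(\gamma)}$.
2. Define $h_0,\dots,h_D$ by the first identity in (2.3).
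3. Accept with probability $\prod_i\pi_{u_i}(h_i)$.

The probability of producing and accepting $h$ is proportional to

$$\prod_\gamma\frac{(\tilde w_\gamma u^{c(\gamma)})^{h_\gamma}}{h_\gamma!}\prod_i\frac{u_i^{h_i}}{h_i!}=u^{\hat x}\prod_\gamma\frac{\tilde w_\gamma^{h_\gamma}}{h_\gamma!}\prod_i\frac1{h_i!},$$

and hence to $\tilde P(h)$. This is true for every $u$.

**Choice of $u$.** Put $f_i(u)=\sum_\gamma c_i(\gamma)\tilde w_\gamma u^{c(\gamma)}$. By (2.5), the map $u\mapsto\hat x-f(u)$ sends the box $\prod_i[\hat x_i/2,\hat x_i]$ into itself. On this box,

$$\sum_j\hat x_j\,\partial_jf_i(u)\le2\sum_\gamma c_i(\gamma)|c(\gamma)|\tilde w_\gamma u^{c(\gamma)}\le\frac{\hat x_i}{32}.$$

Thus the map is a contraction for the norm $\max_i|u_i|/\hat x_i$. After $O(\log M)$ iterations, each rounded to $O(\log M)$ bits, we obtain a dyadic $u$ in the box with $|u_i+f_i(u)-\hat x_i|\le1/8$ for all $i$.

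With this $u$, the proposed $h_i$ has mean within $1/8$ of $u_i$. By (2.5), its variance is at most $u_i/(64(D+1))$. Since $u_i\ge1/2$, Chebyshev's inequality shows that with probability at least $3/4$,

$$|h_i-u_i|\le\tfrac14\sqrt{u_i}+\tfrac18\le\tfrac12\sqrt{u_i}\qquad\text{for all }i.$$

By Lemma A.2, the acceptance probability is bounded below by a constant depending only on $D$, and each trial costs $\Theta^C$.

**The law of the sampler.** Consider the power series

$$\exp\Big(u_0+\sum_{i\ge1}u_iz_i+\sum_\gamma\tilde w_\gamma u^{c(\gamma)}z^{b(\gamma)}\Big).$$

The probability of returning $b$ is proportional to its coefficient of $u^{\hat x}z^b$, and these probabilities sum to $1-2^{-L}$. The series has $2D+1$ variables, and only degrees up to $M$ are needed. Exact rational arithmetic therefore gives the law at cost $(M\Theta)^C$. ∎

## 3. Exact correction

The last assertion of Theorem 2.6 allows us to remove the loss altogether. The missing mass is computed from finite truncations of the chain, as in the finite state projection of Munsky and Khammash (2006).

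Let $Z$ be a Markov chain on $\mathbb Z_+^r$ with a fixed finite set of jumps, whose intensities are polynomials of bounded degree with rational coefficients. Let $\ell$ be the total bit length of these coefficients, of $Z(0)$ and of a rational time $t$. Put $Z^*=\sup_{s\le t}|Z(s)|$.

**Theorem 3.1.** *Suppose that $Z$ does not explode and that the law $p$ of $Z(t)$ has a partial sampler with loss $\delta$. Suppose that the law $q$ of this sampler is rational and can be listed exactly at cost $T$. Then $p$ has an exact sampler whose cost exceeds that of the partial sampler by at most*

$$C\,(T+\ell)^C\big[\delta\,E(1+Z^*)^C\big]^{1/2}.$$

*Proof.* For $i\ge1$, Lemma A.1 computes dyadic numbers

$$0\le p_i(z)\le P\{Z(t)=z,\ Z^*\le2^i\},$$

with total error at most $2^{-2^i}$, at cost $(2^i+\ell)^C$. Put $g_0=q$ and $g_i=\max(g_{i-1},p_i)$, and write $|g_i|$ for the total mass. Since $Z$ does not explode, $g_i$ increases to $p$.

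Run the partial sampler. If it fails, go through stages $i=1,2,\dots$. At stage $i$, return $z$ with probability

$$\frac{g_i(z)-g_{i-1}(z)}{1-|g_{i-1}|},$$

and go on to the next stage with the remaining probability. By induction, stage $i$ is reached with probability $1-|g_{i-1}|$. The total probability of returning $z$ is therefore $\lim_i g_i(z)=p(z)$.

Stage $i$ costs at most $(2^i(T+\ell))^{C_1}$ for some constant $C_1$. It is reached with probability at most $\delta$. For $i\ge2$, that probability is also at most

$$P\{Z^*>2^{i-1}\}+2^{-2^{i-1}}\le C\,2^{-(2C_1+2)i}\,E(1+Z^*)^{2C_1+2}.$$

Bound it by the geometric mean of the two estimates and sum over $i$. ∎

## 4. Reaction networks with fast species

Fix a network with $d$ *bulk* species and $e\ge0$ *fast* species. The state is $Z=(X,Y)\in\mathbb Z_+^d\times\mathbb Z_+^e$. Reaction $k$ consumes $(\nu_k,\mu_k)$, produces $(\nu_k',\mu_k')$, and has intensity

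$$\lambda_k(x,y)=\kappa_k\,N^{1-|\nu_k|}\,(x)_{\nu_k}(y)_{\mu_k}.\tag{4.1}$$

For $e=0$ this is mass-action kinetics in the classical scaling. Bulk species may have any copy number from $0$ up to order $N$.

Call a reaction *internal* if $\nu_k=\nu_k'=0$, and *external* otherwise. The constants of the external reactions will be bounded. Those of the internal reactions are arbitrary, so the fast species may move on any number of further time scales.

The input consists of the integer $N\ge1$, the rational numbers $\kappa_k$ and $t$, and the state $Z(0)$. Its bit length is $\ell$. From now on, $C$ depends only on the vectors $\nu_k,\nu_k',\mu_k,\mu_k'$.

Our one hypothesis is a quantitative averaging condition. Given a set $\mathcal U$ of bulk states and a fast state $y_*$, let

$$\tau=\inf\{s:X(s)\notin\mathcal U\},\qquad\sigma=\inf\{j/N:j\ge1,\ Y(j/N)=y_*\}.$$

An explosion counts as an exit from $\mathcal U$.

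**Condition 4.1 (Return).** There are integers $B\ge1$ and $A\ge1+|Y(0)|+|y_*|$ such that $\kappa_k\le B$ for every external reaction and $\mathcal U\subset\{|x|\le BN\}$. For all $x\in\mathcal U$, $y\in\{Y(0),y_*\}$ and integers $K\ge1$,

$$P_{x,y}\Big\{\sigma\wedge\tau>K/N\ \text{ or }\sup_{s<\sigma\wedge\tau}|Y(s)|>K\Big\}\le Ae^{-K/A}.\tag{4.2}$$

If there are no fast species, (4.2) holds trivially. The algorithm will be given $A$, $B$ and $y_*$. It does not need to know $\mathcal U$.

**Theorem 4.2.** *Assume Condition 4.1. Let $\eta\le1/2$ be a power of two, and put*

$$\Theta=A+B+\ell+\log_2(1/\eta).$$

*(a) The law of $Z(t)$ has a partial sampler with loss at most $\eta+P\{\tau\le t\}$ and cost at most $(1+t)\Theta^C$.*

*(b) If $Z$ does not explode, the law of $Z(t)$ has an exact sampler of cost at most*

$$(1+t)\Theta^C+\big(N(1+t)\Theta\big)^C\Big[\big(\eta+P\{\tau\le t\}\big)\,E(1+Z^*)^C\Big]^{1/2}.$$

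*Proof.* **Parameters.** Divide time into *windows* of length $1/N$. Put $n_*=\lfloor Nt\rfloor+1$, and let $L$ be the least integer with $\beta:=2^{-L}\le\eta/(5n_*)$. Let $\rho\ge1$ be an integer bounding all $|\nu_k|$ and $|\nu_k'|$. Define

$$K=A(L+\lceil\log_2A\rceil),\qquad\Lambda=\sum_{k\ \mathrm{external}}B(B+2)^{|\nu_k|}K^{|\mu_k|},\qquad J=2K\Lambda+L.$$

Then the right side of (4.2) is at most $\beta$, and

$$P\{\mathrm{Poisson}(K\Lambda)>J\}\le e^{K\Lambda}2^{-J}\le\beta.\tag{4.3}$$

We apply Section 2 with two extra inert species, a *clock* and a *flag*, and with

$$D=d+2,\quad R=\rho J,\quad G=\rho J+K+1,\quad m=\lceil N/G\rceil,\quad n_0=L+\lceil\log_2N\rceil+2.$$

Take $H$ and $\varepsilon_0$ from Condition 2.3, and put $N_0=8LG/\varepsilon_0$ and $r_0=16KL$. The numbers $K,J,R,G,H,N_0,r_0$ and $1/\varepsilon_0$ are all at most $\Theta^C$.

**Excursions as operations.** Suppose that $N\ge N_0$ and that the current state is $(x,y_*)$ with $|x|\le BN$. Build the array of Section 2 from $x$, with no clock or flag molecules. Then

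$$H^2G\le N\le M\le(B+2)N.$$

An operation starts a private copy $y$ of the fast state at $y_*$ and runs in continuous time. Internal reactions act on $y$ at their intensities (4.1). Each external reaction $k$ produces *ticks* at rate

$$\kappa_kN(M/N)^{|\nu_k|}(y)_{\mu_k}.\tag{4.4}$$

At such a tick, the operation reads its next $|\nu_k|$ unused addresses. The reaction fires if these are distinct and hold the bulk reactants of $k$ in a fixed order. When it fires, those cells are emptied, the bulk products are written into unused cells owned by the operation, and $y$ is updated.

The operation ends the first time that $y=y_*$ at the end of a window. If this takes $j$ windows, it writes $j$ clock molecules. It *aborts*, writing one flag molecule instead, in any of three cases: $|y|$ exceeds $K$, a $(J+1)$st tick occurs, or $K$ windows pass without a return. It thus needs at most $R$ addresses and $G$ cells, and Condition 2.1 holds.

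Unused addresses are independent of the past. So in an array of $s$ cells with current bulk composition $x'$, a tick of reaction $k$ fires with probability

$$(x')_{\nu_k}/s^{|\nu_k|}.\tag{4.5}$$

Hence the composition, the fast state and the number of ticks form a Markov chain with at most $(s+\Theta)^C$ states. Lemma A.1 gives its transition matrix over one window, and $P_s$ is obtained from at most $K$ such steps. Condition 2.2 follows, with $\Theta$ replaced by a power of $\Theta$.

For $s=M$, the product of (4.4) and (4.5) is exactly $\lambda_k(x',y)$. Therefore, *until the first abort, the active operations perform consecutive excursions of $Z$ from $y_*$, and the clock molecules count the elapsed windows.*

**Rounds.** We first describe an ideal procedure that follows a path of $Z$. Suppose that it has reached time $j/N<t$ in state $(x,y)$, and let $r=\lfloor Nt\rfloor-j$. If $|x|>BN$, it fails. Otherwise it acts as follows.

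- If $N<N_0$ or $r<r_0$, it makes a direct step.
- Otherwise, if $y=y_*$, it runs a batch.
- Otherwise it makes a direct step if $j<K$, and fails if $j\ge K$.

A *direct step* advances to time $t\wedge(j+1)/N$. It fails if, during the step, the chain leaves $\{|x|\le BN,\ |y|\le K\}$ or more than $J$ external reactions occur.

A *batch* runs the array with

$$\varepsilon=\min\{\varepsilon_0,\ r/(2Km)\},$$

so Condition 2.3 holds. The mean number $\bar n=\varepsilon m$ of active operations is at least $8L$. The batch fails if there is a flag or if the number of clock molecules lies outside $[\bar n/2,r]$. Otherwise the new state is the final bulk composition together with $y_*$, and time advances by the number of windows on the clock.

After a failure, continue the path by the ordinary dynamics, starting from the first abort if there was one. This constructs $Z$ and the ideal procedure on one probability space. If the procedure reaches time $t$, it returns $Z(t)$. It is therefore a partial sampler.

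The algorithm implements each batch by Theorem 2.6. A direct step involves at most $\Theta^C$ states, since it allows at most $J$ changes of $x$. The algorithm computes its transition probabilities by Lemma A.1, rounds them down with total error at most $\beta$, and samples from the result.

In every round, the implemented transition probabilities to states other than $\partial$ are at most the ideal ones, and the total difference is at most $\beta$. There are at most $n_*$ rounds. So the algorithm is also a partial sampler, and its loss exceeds the ideal loss by at most $n_*\beta$.

**Loss.** Consider three events for the ideal procedure.

(i) The event in (4.2) occurs for an excursion starting at some time $j/N\le t$ with $X(j/N)\in\mathcal U$, where $j=0$ or $Y(j/N)=y_*$. By the Markov property, this has probability at most $n_*\beta$.

(ii) The number of active operations in some batch lies outside $[\bar n/2,2\bar n]$. By Chernoff's bounds, this has probability at most $n_*(e^{-L}+e^{-8L/3})\le2n_*\beta$.

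(iii) Some operation or direct step that starts by time $t$, and before any failure or abort, exceeds its allowance of $J$ ticks or external reactions. Each lasts at most $K$ windows, during which the relevant rate is at most $N\Lambda$. By (4.3), this has probability at most $n_*\beta$.

Suppose that $\tau>t$ and none of these events occurs. Then $|X|\le BN$ and $|Y|\le K$ on $[0,t]$, so no direct step fails. Batches end at $y_*$, so the last of the three cases above arises only during the initial excursion. That excursion ends within $K$ windows. A batch has at most $2\bar n\le r/K$ active operations, so all of them lie within $[0,t]$ and none aborts. Its clock lies between $\bar n/2$ and $2\bar nK\le r$. Thus the ideal procedure succeeds.

The loss of the algorithm is therefore at most $P\{\tau\le t\}+5n_*\beta\le P\{\tau\le t\}+\eta$.

**Cost.** Each round costs at most $\Theta^C$. There are at most $N_0t+1$ direct steps if $N<N_0$, and at most $K+r_0+1$ otherwise. A successful batch advances by at least

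$$\bar n/2\ge\min\{\varepsilon_0N/(2G),\ r/(4K)\}$$

windows. Hence there are at most $2Gt/\varepsilon_0+4K\log n_*+2$ batches. This proves (a).

Between rounds, the algorithm is a Markov chain on at most $(N(1+t)\Theta)^C$ triples $(j,x,y)$, with $j$ strictly increasing. By Theorem 2.6, its transition probabilities are rational and can be listed at cost $(N(1+t)\Theta)^C$. The product of all their denominators is a common denominator for the probabilities of all its paths. Forward recursion therefore gives its output law exactly, at a cost of the same form. Theorem 3.1 now proves (b). ∎

We next give ways to verify Condition 4.1. Let $\mathcal Y$ be a set of fast states that contains $Y(0)$ and $y_*$ and that no reaction can leave. Let $Y^0$ be the chain on $\mathcal Y$ in which only the reactions with $\nu_k=0$ occur. For $\xi\in\mathbb R_+^d$, the *frozen chain* at $\xi$ makes the jump $\mu_k'-\mu_k$ at rate $\kappa_k\xi^{\nu_k}(y)_{\mu_k}$.

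**Lemma 4.3.** *(a) Suppose that $\mathcal Y$ is finite, that the external constants are at most $B$, and that*

$$P_y\{Y^0(1/N)=y_*\}\ge p_0>0\qquad\text{for all }y\in\mathcal Y.$$

*Then Condition 4.1 holds for $\mathcal U=\{|x|\le BN\}$, with $A$ depending only on the network, $\mathcal Y$, $B$ and $p_0$.*

*(b) Fix the rate constants and $Y(0)$. Let $\mathcal U=\{x:x/N\in U\}$, where $U\subset\mathbb R_+^d$ is compact. Suppose that for every $\xi\in U$ the frozen chain can reach $y_*$ from every state of $\mathcal Y$. Suppose also that either $\mathcal Y$ is finite, or $|\mu_k|\le1$ for all $k$ and there are a positive vector $v$ and constants $c_1,c_2>0$ with*

$$\sum_k\kappa_k\xi^{\nu_k}(y)_{\mu_k}\,v\cdot(\mu_k'-\mu_k)\le c_1-c_2\,v\cdot y,\qquad\xi\in U,\ y\in\mathcal Y.$$

*Then Condition 4.1 holds for all large $N$, with $A$ and $B$ independent of $N$.*

*Proof.* (a) Before $\tau$, the reactions with $\nu_k\ne0$ can be obtained by thinning a Poisson process of rate $cN$, independent of $Y^0$, where $c$ depends only on the network, $\mathcal Y$ and $B$. With probability at least $e^{-c}p_0$, this process has no point in a given window and $Y^0$ ends the window at $y_*$. Hence $P\{\sigma\wedge\tau>K/N\}\le(1-e^{-c}p_0)^K$. Since $\mathcal Y$ is bounded, (4.2) follows.

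(b) For each $(\xi,y)$, choose a path of the frozen chain from $y$ to $y_*$. Its rates remain positive near $\xi$, and $N^{-|\nu|}(x)_\nu=(x/N)^\nu+O(1/N)$. The chain $Z$ can perform exactly these reactions, and no others, during one window. By compactness, for every finite $S\subset\mathcal Y$ there is $p_S>0$ such that, for large $N$,

$$P_{x,y}\{Y(1/N)=y_*\}\ge p_S,\qquad x\in\mathcal U,\ y\in S.$$

This settles the finite case.

In the other case let $V(y)=e^{\alpha v\cdot y}$, and let $\mathcal L$ be the generator of $Z$. The jumps are bounded and the intensities are at most linear in $y$. For small $\alpha>0$ and large $N$, the drift assumption therefore gives $\mathcal LV\le N(b-V)$ on $\mathcal U\times\mathcal Y$, for a constant $b$. Thus

$$E_{x,y}[V(Y(1/N));\ \tau>1/N]\le e^{-1}V(y)+b.$$

Take $S=\{V\le8b\}$ and $f=V+2b/p_S$. Considering $y\in S$ and $y\notin S$ separately gives

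$$E_{x,y}[f(Y(1/N));\ \sigma\wedge\tau>1/N]\le\lambda f(y)$$

for a constant $\lambda<1$. Hence $P_{x,y}\{\sigma\wedge\tau>K/N\}\le\lambda^Kf(y)$. The maximal inequality for the supermartingale $V(Y(s\wedge\tau))-Nb(s\wedge\tau)$ shows that $|Y|$ exceeds $K$ before $\tau\wedge K/N$ with probability at most $(V(y)+bK)e^{-\alpha K\min_iv_i}$. Together these estimates give (4.2). ∎

The next corollary treats the averaging regime of Kang, Kurtz and Popovic (2014), with finitely many fast states and with scaling (4.1). It allows open networks. Put

$$F(\xi,y)=\sum_k\kappa_k\xi^{\nu_k}(y)_{\mu_k}(\nu_k'-\nu_k).$$

If the frozen chain at $\xi$ can reach $y_*$ from every state, it has a unique stationary law. Let $\bar F(\xi)$ be the average of $F(\xi,\cdot)$ under that law.

**Corollary 4.4.** *Fix the rate constants, $t$ and a finite $\mathcal Y$, and let $X(0)/N\to\xi(0)$. Suppose that $\dot\xi=\bar F(\xi)$ has a solution on $[0,t]$ along which the frozen chain can reach $y_*$ from every state. Then, for large $N$, the law of $Z(t)$ has a partial sampler with loss at most $\eta+e^{-cN}$ and cost polynomial in $\log(N/\eta)$.*

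*Suppose in addition that some positive vector $w$ satisfies $w\cdot(\nu_k'-\nu_k)\le0$ whenever $|\nu_k|\ge2$. Then the law of $Z(t)$ has an exact sampler of cost polynomial in $\log N$.*

*Proof.* Let $U$ be a small closed neighborhood of the trajectory in $\mathbb R_+^d$. Accessibility of $y_*$ is an open condition, so Lemma 4.3(b) applies.

To estimate $\tau$ we use the corrector of Kang, Kurtz and Popovic (2014). Let $Q_\xi$ be the frozen generator, and solve

$$Q_\xi g(\xi,\cdot)=\bar F(\xi)-F(\xi,\cdot),\qquad g(\xi,y_*)=0.$$

Both $g$ and $\bar F$ are rational in $\xi$ and smooth near $U$. Before $\tau$, the process $N^{-1}(X+g(X/N,Y))$ has drift $\bar F(X/N)+O(1/N)$, jumps of size $O(1/N)$ and total jump rate $O(N)$. The exponential martingale inequality and Gronwall's lemma give $P\{\tau\le t\}\le e^{-cN}$. Theorem 4.2(a) proves the first assertion.

Under the additional assumption, $w\cdot X$ has bounded upward jumps, which occur at rate $O(N+w\cdot X)$. It is dominated by a linear birth process with immigration. So $Z$ does not explode, and $E(1+Z^*)^C=O(N^C)$. Apply Theorem 4.2(b) with $\eta$ of the order of a large negative power of $N$. ∎

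## 5. Examples

### 5.1. Closed networks in the classical scaling

Call a network *closed* if some positive vector $w$ satisfies $w\cdot(\nu_k'-\nu_k)\le0$ for every $k$. This includes all networks that conserve mass and all population protocols in continuous time.

**Corollary 5.1.** *Fix a closed network with no fast species. For all $N$ and $t$, all rate constants in $[0,1]$ and all initial states with $|X(0)|\le N$, the law of $X(t)$ can be sampled exactly at cost $(1+t)\ell^C$.*

*Proof.* Take $B\ge\max_iw_i/\min_iw_i$ and $\mathcal U=\{|x|\le BN\}$. Then $\tau=\infty$ and $Z^*\le BN$. Apply Theorem 4.2(b) with $\eta$ of the order of a large negative power of $N(2+t)$. ∎

No stability, irreducibility or nondegeneracy is assumed. For example, an SIR epidemic started from one infective can be sampled exactly at a time of order $\log N$, at a cost polynomial in $\log N$. The sample reflects the correct chance of early extinction and the correct random delay of an outbreak. Joint laws at several times are obtained by repeated calls.

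### 5.2. Two enzyme models

Consider the Michaelis–Menten system

$$\mathsf S+\mathsf E\rightleftharpoons\mathsf{SE}\to\mathsf P+\mathsf E,$$

with a fixed number $E_0$ of enzyme molecules and $O(N)$ substrate molecules. In the scaling of Kang, Kurtz and Popovic (2014), the three intensities are $\kappa_1x_{\mathsf S}y_{\mathsf E}$, $\kappa_2Ny_{\mathsf{SE}}$ and $\kappa_3Ny_{\mathsf{SE}}$. These have the form (4.1), with $\mathsf E$ and $\mathsf{SE}$ fast.

Let $y_*$ be the state in which all enzymes are free. Under $Y^0$ the complexes dissociate independently, so Lemma 4.3(a) applies with $p_0=(1-e^{-\kappa_2-\kappa_3})^{E_0}$.

Their model with three time scales adds an inactive form $\mathsf F$ of the enzyme. The internal reactions $\mathsf F\to\mathsf E$ and $\mathsf E\to\mathsf F$ have rates $\kappa_4N^2$ and $\kappa_5N^2$ per molecule. Let $y_*$ be the state in which all enzymes are free and active. Under $Y^0$ the enzymes are again independent. Each is unbound by time $1/(2N)$ and active at time $1/N$ with probability at least

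$$\big(1-e^{-(\kappa_2+\kappa_3)/2}\big)\frac{\kappa_4}{\kappa_4+\kappa_5}\big(1-e^{-(\kappa_4+\kappa_5)/2}\big).$$

So Lemma 4.3(a) applies here too, and it still applies if $N^2$ is replaced by any larger speed.

In both models $|X(s)|\le|X(0)|+E_0$, so $\tau=\infty$ for a suitable fixed $B$. Theorem 4.2(b) gives an exact sampler of cost $(1+t)\ell^C$ for every $t$. This includes the final phase in which the substrate runs out.

### 5.3. A gene with short-lived transcripts

Let a fast transcript $\mathsf T$ produce a bulk protein $\mathsf P$, whose dimer degrades the transcript:

$$\varnothing\rightleftharpoons\mathsf T,\qquad\mathsf T\to\mathsf T+\mathsf P,\qquad\mathsf P\to\varnothing,\qquad2\mathsf P\rightleftharpoons\mathsf P_2,\qquad\mathsf P_2+\mathsf T\to\mathsf P_2.$$

Use (4.1) with fixed positive constants, fixed $t$, $Y(0)=0$ and $|X(0)|=O(N)$. The fast state space is now infinite. Lemma 4.3(b) applies with $y_*=0$, $v=1$ and $U=\{|\xi|\le B\}$.

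The number of transcripts made by time $t$ is Poisson with mean $O(N)$. The numbers of proteins that they produce are dominated by independent geometric variables. Hence $Z^*$ is dominated by $2|X(0)|$ plus a compound Poisson variable with mean $O(N)$ whose jumps have exponential moments. For large $B$ we get $P\{\tau\le t\}\le e^{-cN}$ and $E(1+Z^*)^C=O(N^C)$. The exact law can again be sampled at a cost polynomial in $\log N$.

### 5.4. A network that counts

The following observation uses the counter machine construction of Soloveichik, Cook, Winfree and Bruck (2008). It shows that the factor $1+t$ cannot be made polylogarithmic, and that no theorem like Theorem 4.2 can cover all multiscale scalings.

**Proposition 5.2.** *There is a closed network with the following property. If its law in the setting of Corollary 5.1 can be sampled to within total variation distance $1/10$ at a cost polynomial in $\ell$, then $\mathrm{PSPACE}=\mathrm{BPP}$. The same conclusion holds for sampling at $t=1$ if the rate constants may be powers of $N$.*

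*Proof.* The truth of a quantified Boolean formula of length $n$ can be decided in linear space. It can therefore be decided by a fixed counter machine whose running time and counter values are $2^{O(n)}$, with the formula encoded in an initial counter [Fischer, Meyer and Rosenberg (1968)]. Choose $N=2^{O(n)}$ so that the running time and the sum of the counters are at most $\sqrt N$.

Use one molecule for the control state, a species $\mathsf A_i$ for each counter, and $N/2$ molecules of a fuel $\mathsf F$. An increment is the reaction $\mathsf q+\mathsf F\to\mathsf q'+\mathsf A_i$, with constant $1$. A conditional decrement consists of $\mathsf q+\mathsf A_i\to\mathsf q'+\mathsf F$, with constant $1$, and $\mathsf q\to\mathsf q''$, with constant $N^{-2}$.

Each instruction takes the wrong branch with probability at most $1/N$ and has mean duration at most $N^2$. At time $N^3$ the chain is therefore in the correct halting state with probability $1-O(N^{-1/2})$. Since $\ell=O(n)$, the first assertion follows. Multiplying all rate constants by $N^3$ gives the second. ∎

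## Appendix

### A.1. Matrix exponentials

**Lemma A.1.** *Let $Q$ be the generator of a possibly killed Markov chain on $n$ states. Suppose that its entries and $t\ge0$ are rational, of bit length at most $\ell$. Then $e^{tQ}$ can be computed to within $2^{-j}$ at a cost polynomial in $n+\ell+j$.*

*Proof.* Choose $r=O(\ell+\log n)$ with $2^{-r}t\|Q\|\le1$ in the row-sum norm. Compute $e^{2^{-r}tQ}$ from its Taylor series and square it $r$ times. The exact matrices are substochastic, so each squaring at most triples an error smaller than $1$. Working with $O(r+j+\log n)$ bits is enough. ∎

### A.2. Poisson variables

The following is a version of standard rejection methods; see Devroye (1986). Recall that $\pi_v(j)$ is the Poisson$(v)$ probability of $j$ divided by that of the mode $\lfloor v\rfloor$.

**Lemma A.2.** *There is an absolute constant $c>0$ such that $\pi_v(j)\ge c$ whenever $v\ge1/2$ and $|j-v|\le\sqrt v/2$. If $v>0$ is rational with bit length $\ell$, then a Poisson$(v)$ variable can be sampled exactly at a cost polynomial in $\ell$. A coin with success probability $\pi_v(j)$ can be tossed exactly at a cost polynomial in $\ell+\log(2+|j|)$.*

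*Proof.* In the stated range, $\pi_v(j)$ is a product of at most $\sqrt v/2+1$ factors, each at least $1-1/(2\sqrt v)$. This gives the lower bound.

The number $\log j!$ can be computed to $b$ bits in time polynomial in $b+\log(2+j)$, directly if $j\le b$ and from Stirling's series otherwise. Hence $\pi_v(j)$ can be computed to $b$ bits in polynomial time. To toss the coin, reveal the bits of a uniform variable until its comparison with $\pi_v(j)$ is decided. More than $b$ bits are needed with probability $O(2^{-b})$.

Let $s=\lceil\sqrt v\rceil$. More than $s$ steps from the mode, each further step multiplies $\pi_v$ by at most $(1+1/s)^{-1}$. Therefore $\pi_v(\lfloor v\rfloor+r)\le2^{1-|r|/s}$. Draw $i\ge0$ with probability $2^{-i-1}$, and draw $a$ uniformly from $\{0,\dots,s-1\}$. Take $r=is+a$ or $r=-(is+a+1)$ with equal probabilities. Accept $\lfloor v\rfloor+r$ with probability $2^{i-1}\pi_v(\lfloor v\rfloor+r)$, using the same comparison method. The accepted value is Poisson$(v)$. The acceptance probability is $\sum_j\pi_v(j)/(8s)$, which is bounded below by the first assertion and the fact that $\pi_v(\lfloor v\rfloor)=1$. ∎
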